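\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fat}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\let\phe=\varphi

\title[Bulging near an elliptic fiber]{Bulging Fatou components near an elliptic fiber: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peters and Raissy \cite{PR} described the Fatou components of a polynomial skew product near an invariant fiber with Brjuno multiplier, when all critical points on that fiber lie in attracting or parabolic basins: every Fatou component on the fiber bulges, and no other components occur nearby. We give a short proof of this theorem. In place of their expanding metrics we apply Montel's theorem to the backward orbits of two horizontal disks. The Brjuno condition is needed only to put the critical points in the two-dimensional Fatou set. We prove the required small divisor estimate in full, by repeating one explicit change of coordinates.
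\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Fatou components of a polynomial skew product
$$
F(z,w)=(f(z),g(z,w))
$$
near the fiber over a fixed point of $f$ depend strongly on the multiplier of that point. Lilov \cite{Lilov} showed that near a super-attracting fiber they all come from Fatou components on the fiber itself. Attracting fibers are treated, under further hypotheses, in \cite{PS} and \cite{Ji}. Near a parabolic fiber there can be wandering components \cite{ABDPR}.

The elliptic case was taken up by Peters and Raissy \cite{PR}, and the purpose of this note is to simplify the proof of their main theorem. Ye \cite{Ye} has recently used hyperbolic area to exclude wandering components near linearizable elliptic fibers, with no condition on the critical orbits. As he points out, his result does not give the description of the components found in \cite{PR}.

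The setting is that of \cite{PR}. Write $D_r=\{\zeta\in\C:|\zeta|<r\}$. In a linearizing coordinate for $f$, on a small disk $\Delta$ centered at $0$, we have
$$
F(z,w)=(\lambda z,g_z(w)),\qquad (z,w)\in\Delta\times\C .
$$
Here $|\lambda|=1$, and $g_z(w)=g(z,w)$ is holomorphic in $z$ and is a polynomial in $w$ of constant degree $d\ge2$. The number $\lambda$ is \emph{Brjuno} if it is not a root of unity and
\begin{equation}\label{eq:brjuno}
\sum_{N=1,2,4,8,\dots}\frac1N\log\frac1{\omega(2N)}<+\infty,
\qquad\text{where }\ \omega(M)=\min_{1\le n<M}|\lambda^n-1| .
\end{equation}
Write $F^n(z,w)=(\lambda^nz,G_n(z,w))$. The Fatou set $\Fat$ of $F$ is the largest open set on which the $G_n$ form a normal family of maps to the Riemann sphere. As usual, it is completely invariant and is the same for all iterates of $F$. A Fatou component $U$ of $g_0$ \emph{bulges} if $\{0\}\times U\subset\Fat$. We count $\infty$ among the attracting cycles of $g_0$. The basin of a parabolic cycle consists of the points whose orbits converge to the cycle without landing on it.

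\begin{thm}[Peters--Raissy]\label{thm:main}
Suppose that $\lambda$ is Brjuno and that each critical point of $g_0$ belongs to the basin of an attracting or parabolic cycle. Then every Fatou component of $g_0$ bulges, and there is $\delta>0$ such that each component of $\Fat\cap(D_\delta\times\C)$ contains $\{0\}\times U$ for some Fatou component $U$ of $g_0$. None of these components wanders.
\end{thm}

If $F$ is defined on a larger domain, such as $\C^2$, then a Fatou component that meets $D_\delta\times\C$ contains one of the components above. So it too is bulging and non-wandering.

The proof in \cite{PR} first normalizes $F$ near each parabolic point. It solves three kinds of functional equation by power series, and refers to the proof of Brjuno's theorem for convergence. It then glues hyperbolic metrics to flat metrics on the repelling petals, in all nearby fibers, to obtain vertical expansion. We need no such metrics, no expansion and no repelling petals. They are replaced by the following criterion, which has no arithmetic hypothesis and does not mention periodic points.

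\begin{prop}\label{prop:criterion}
Suppose that $(0,c)\in\Fat$ for each critical point $c\in\C$ of $g_0$. Then every Fatou component of $g_0$ bulges, and there is $\delta>0$ such that each component of $\Fat\cap(D_\delta\times\C)$ meets $\{z=0\}$.
\end{prop}

To prove it we choose two escaping horizontal disks that the critical orbits avoid. Their preimages are disjoint holomorphic graphs, and the iterates are normal on any open set that misses these graphs. A non-escaping Fatou point can then be joined to the invariant fiber along a fixed affine combination of two of the graphs.

To check the hypothesis of the criterion we only need attracting petals. These come from the following normal form, which is a version of \cite[Proposition 2]{PR}. We give a different, self-contained proof.

\begin{prop}\label{prop:normal}
Let $\lambda$ be Brjuno, let $m\ge1$, and let $F(z,w)=(\lambda z,g(z,w))$ be a holomorphic germ at the origin with $g(0,w)=w+O(w^2)$. There is a local biholomorphism $\Psi(z,w)=(z,\psi(z,w))$, with $\psi(0,w)=w$, such that
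$$
\Psi^{-1}\circ F\circ\Psi(z,w)=\bigl(\lambda z,\ g(0,w)+O(w^{m+1})\bigr).
$$
\end{prop}

Several ideas are borrowed. Doubling the order of the error at each stage is a classical approach to small divisors \cite{Brjuno,Russmann}; see \cite{Bernard,GM} for short recent treatments of the one-dimensional linearization theorem. The invariant curve implicit in Proposition \ref{prop:normal} is also given by \cite{Po}. The principle that normal critical orbits make backward orbits move holomorphically comes from \cite{MSS,Lyubich}. Its non-autonomous form, due to Mayer, Skorulski and Urba\'nski \cite{MSU}, is the closest precedent for Lemma \ref{lem:graphs}. Lemma \ref{lem:tube} is an easy case of the problem of adding a point to a holomorphic motion, studied by Sullivan and Thurston \cite{ST}, and it uses the normalization from the $\lambda$-lemma of \cite{MSS}.

None of these results is assumed. Besides basic complex analysis we use \emph{Montel's theorem}: holomorphic functions on an open subset of $\C$ or $\C^2$ that omit two fixed values form a normal family, that is, they are equicontinuous for the spherical metric. (The case of $\C^2$ follows by restricting to the complex lines through a point.) Sullivan's theorem \cite{Sullivan}, that each Fatou component of $g_0$ is eventually periodic, is used only for the last sentence of Theorem \ref{thm:main}.

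Section 2 proves Proposition \ref{prop:normal} and deduces that attracting and parabolic basins lie in $\Fat$. Section 3 studies the backward orbits of horizontal disks. Section 4 proves Proposition \ref{prop:criterion} and Theorem \ref{thm:main}.

\section{Coordinates near a parabolic point}

Let $F$ and $m$ be as in Proposition \ref{prop:normal}, and expand
$$
g(z,w)=\sum_{i\ge0}a_i(z)w^i,\qquad a_i(z)=\sum_{n\ge0}a_{i,n}z^n .
$$
We want to make $a_0,\dots,a_m$ constant. For $N\ge1$ and $0\le j\le m+1$, say that $g$ has \emph{type $(N,j)$} if $a_i(z)-a_i(0)$ is $O(z^{2N})$ for $i<j$, and is $O(z^N)$ for $j\le i\le m$. Every $g$ has type $(1,0)$, and type $(N,m+1)$ is the same as type $(2N,0)$. So a single operation, raising $j$ by one, is all we need.

\begin{lemma}\label{lem:step}
Let $g$ have type $(N,j)$ with $j\le m$. Put
$$
u(z)=\sum_{n=N}^{2N-1}\frac{a_{j,n}}{\lambda^n-1}\,z^n,
\qquad
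\Phi(z,w)=(z,\ w+u(z)w^j),
$$
and write the germ $\Phi^{-1}\circ F\circ\Phi$ as $(\lambda z,\tilde g(z,w))$.
\begin{enumerate}
\item[(a)] The function $\tilde g$ has type $(N,j+1)$, and $\tilde g(0,w)=g(0,w)$.
\item[(b)] Let $e\ge0$, $\eps>0$ and $e+\eps\le s\le\frac12$. Suppose that $g$ is holomorphic with $|g|<\frac12+e$ on $B=D_r\times D_{2s-e}$. Put
$$
\theta=\left(\frac{s^m\,\eps\,\omega(2N)}{N}\right)^{1/N},
\qquad
\widetilde B=D_{\theta r}\times D_{2s-e-\eps}.
$$
Then $\Phi(\widetilde B)\subset B$, and $\tilde g$ is holomorphic with $|\tilde g|<\frac12+e+\eps$ on $\widetilde B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tilde g$ is determined by
\begin{equation}\label{eq:conj}
\tilde g+u(\lambda z)\,\tilde g^{\,j}=g\bigl(z,w+u(z)w^j\bigr),
\end{equation}
where exponents denote powers. As $u=O(z^N)$, this gives $\tilde g\equiv g$ modulo $z^N$, and then
$$
\tilde g\equiv g+u(z)\,w^j\,\partial_wg-u(\lambda z)\,g^j \pmod{z^{2N}}.
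$$
Since $m\ge1$, we have $g\equiv w+O(w^2)$ modulo $z^N$. Therefore
$$
\tilde g\equiv g-\bigl(u(\lambda z)-u(z)\bigr)w^j
= g-\sum_{n=N}^{2N-1}a_{j,n}z^nw^j
\qquad\text{modulo }(z^{2N},w^{j+1}).
$$
Together with $\tilde g\equiv g$ modulo $z^N$, this proves (a).

In (b) we have $|g|<1$ on $D_r\times D_s$, so Cauchy's inequalities give $|a_{j,n}|\le r^{-n}s^{-m}$. Also $\theta<1$, because $\omega\le2$. Hence
$$
|u|\le\frac{N\theta^N}{s^m\,\omega(2N)}=\eps\qquad\text{on }D_{\theta r},
$$
and so $\Phi(\widetilde B)\subset B$. For $(z,w)\in\widetilde B$, the right side $v$ of \eqref{eq:conj} satisfies $|v|<\frac12+e\le1-\eps$. By Rouch\'e's theorem the equation $x+u(\lambda z)x^j=v$ has exactly one root in $D_1$, and it is simple. This root depends holomorphically on $(z,w)$, extends the germ $\tilde g$, and has modulus at most $|v|+\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
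Choose $r>0$ and $0<s\le\frac12$ so that $g$ is holomorphic with $|g|<\frac12$ on $D_r\times D_{2s}$. Starting with $e=0$, apply Lemma \ref{lem:step} repeatedly: for each $N=1,2,4,\dots$ in turn, run through $j=0,\dots,m$ with
$$
\eps=\frac{s}{2(m+1)N}.
$$
The sum of all the $\eps$'s is $s$, so (b) applies at every step. Each of the $m+1$ steps at level $N$ multiplies the radius in $z$ by a factor $\theta_N$ with
$$
\log\frac1{\theta_N}=\frac1N\log\frac1{\omega(2N)}+\frac1N\log\frac{2(m+1)N^2}{s^{m+1}} .
$$
By \eqref{eq:brjuno} these numbers have a finite sum, so the radii decrease to some $r_\infty>0$.

Let $\Psi_\nu=\Phi_1\circ\dots\circ\Phi_\nu$ be the composition of the first $\nu$ changes of coordinates, and let $F_\nu$ be the resulting map. Thus $F\circ\Psi_\nu=\Psi_\nu\circ F_\nu$ as germs fixing the origin. By (b), all $\Psi_\nu$ and $F_\nu$ are holomorphic and uniformly bounded on $D_{r_\infty}\times D_s$. Along a subsequence they converge to maps $\Psi$ and $F_\infty$, with $F\circ\Psi=\Psi\circ F_\infty$ near the origin. The map $\Psi$ preserves $z$ and is the identity on $\{z=0\}$, so it is locally invertible. By (a), the second component of $F_\infty$ equals $g(0,w)$ on $\{z=0\}$ and has type $(N,0)$ for every $N$. Its coefficients of $1,w,\dots,w^m$ are therefore constant.
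\end{proof}

We return to the polynomial skew product of the introduction. After shrinking $\Delta$, fix $R>0$ such that
\begin{equation}\label{eq:escape}
|g_z(w)|\ge2|w|\qquad\text{for } z\in\Delta,\ |w|\ge R .
\end{equation}
Say that $(z,w)$ \emph{escapes} if $G_n(z,w)\to\infty$. By \eqref{eq:escape} the escaping points form an open subset of $\Fat$, and at every other point $|G_n|<R$ for all $n$.

\begin{lemma}\label{lem:basins}
If $\lambda$ is Brjuno and $w_0$ belongs to the basin of an attracting or parabolic cycle of $g_0$, then $(0,w_0)\in\Fat$.
\end{lemma}

\begin{proof}
We have just seen this for the basin of $\infty$. For a finite cycle we may replace $F$ by an iterate $F^q$. Indeed $\lambda^q$ is Brjuno, since $|\lambda^{qn}-1|\ge\omega(2^q\cdot 2N)$ for $1\le n<2N$. After a translation we may thus assume that the orbit of $w_0$ converges to the fixed point $0$, and that $|g_0'(0)|<1$ or $g_0'(0)=1$. It is enough to show that the orbit of $(0,w_0)$ enters a bounded forward invariant open set. If $|g_0'(0)|<1$, a suitable small bidisk centered at the origin is such a set.

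If $g_0'(0)=1$, write $g_0(w)=w+\alpha w^{k+1}+O(w^{k+2})$ with $\alpha\ne0$ and $k\ge1$. Apply Proposition \ref{prop:normal} with $m=k+1$. The coordinate on $\{z=0\}$ is unchanged, and in the new coordinates $g(z,w)=w+\alpha w^{k+1}+O(w^{k+2})$, uniformly for $z$ in some disk $D_r$. As in the Leau--Fatou construction, put $\zeta(w)=-1/(k\alpha w^k)$. Then
$$
\zeta(g(z,w))=\zeta(w)+1+O(w).
$$
For large $T$, the set $P=\{w\ne0:\operatorname{Re}\zeta(w)>T\}$ lies in a small disk about $0$ on which this error is less than $\frac12$. So $D_r\times P$ is forward invariant. The same formula shows that $\operatorname{Re}\zeta\to+\infty$ along the orbit of $w_0$, which therefore enters $P$.
\end{proof}

\section{Backward orbits of horizontal disks}

The results of this section do not use the Brjuno condition. For $E\subset\C^2$ we write $E_z=\{w:(z,w)\in E\}$.

\begin{lemma}\label{lem:graphs}
Suppose that $(0,c)\in\Fat$ for each critical point $c\in\C$ of $g_0$. Then there are $b>R$ and $\rho>0$ such that
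$$
E=\{(z,w)\in D_\rho\times\C:\ G_n(z,w)=\pm b\ \text{ for some } n\ge0\}
$$
is a union of pairwise disjoint graphs of holomorphic functions $\phe\colon D_\rho\to\overline{D_b}$.
\end{lemma}

\begin{proof}
By \eqref{eq:escape}, the critical orbits of $g_0$ have only finitely many points in $R\le|w|\le2R$. Choose $b\in(R,2R)$ so that $\pm b$ lie at positive distance from these orbits. By equicontinuity, each point $(0,c)$ has a neighborhood on which no $G_n$ takes the values $\pm b$. The degree of $g_z$ is constant, so for small $\rho$ these neighborhoods contain all zeros of $\partial_wg$ in $D_\rho\times\C$.

If $\partial_wG_n$ vanishes at a point $p\in D_\rho\times\C$, then by the chain rule $F^i(p)$ is one of those zeros for some $i<n$. Hence $G_n(p)=G_{n-i}(F^i(p))\ne\pm b$. So for every $z\in D_\rho$ the equations $G_n(z,w)=\pm b$ have $2d^n$ distinct simple roots. As $D_\rho$ is simply connected, these roots are given by $2d^n$ holomorphic functions with disjoint graphs. By \eqref{eq:escape} they are bounded by $b$. Graphs belonging to different $n$ are disjoint as well, since by \eqref{eq:escape} an orbit meets $\{|w|=b\}$ at most once.
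\end{proof}

The next lemma involves no dynamics.

\begin{lemma}\label{lem:tube}
Let $E$ be a union of pairwise disjoint graphs of holomorphic functions on $D_\rho$. There is $\delta\in(0,\rho)$ with the following property. Suppose that $|z_0|<\delta$, that $\ell=\operatorname{dist}(w_0,E_{z_0})>0$, and that there are $x,y\in\overline{E_{z_0}}$ with
$$
|w_0-x|=|y-x|=\ell .
$$
Then $(z_0,w_0)$ lies in a connected open subset of $D_\delta\times\C$ that misses $E$ and meets $\{z=0\}$.
\end{lemma}

\begin{proof}
By Montel's theorem, the holomorphic functions $h\colon D_\rho\to\C\setminus\{0,1\}$ are spherically equicontinuous at $0$. Choose $\delta$ so that all of them satisfy
\begin{equation}\label{eq:montel}
|h(z)-h(z')|<\tfrac14\qquad\text{whenever } z,z'\in D_\delta\text{ and }|h(z)|\le3 .
\end{equation}
Take graphs $\phe_0,\phe_1$ of $E$ with $\phe_0(z_0)$ so close to $x$, and $\phe_1(z_0)$ so close to $y$, that $0<|\phe_1(z_0)-\phe_0(z_0)|<2\ell$ and that the function
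$$
\tau(z,w)=\frac{w-\phe_0(z)}{\phe_1(z)-\phe_0(z)}
$$
has a value $t=\tau(z_0,w_0)$ with $|t|<2$. The denominator never vanishes, so $(z,\tau)$ are coordinates on $D_\rho\times\C$. We claim that the bidisk
$$
\{|z|<\delta,\ |\tau-t|<\tfrac14\}
$$
misses $E$, which proves the lemma.

In these coordinates a graph of $E$ has the form $\tau=h(z)$, where $h$ either omits $0$ and $1$ or is constant. In both cases \eqref{eq:montel} holds. The definition of $\ell$ gives $|h(z_0)-t|>\frac12$. If $|h(z)-t|<\frac14$ for some $z\in D_\delta$, then $|h(z)|\le3$, and \eqref{eq:montel} gives $|h(z_0)-t|<\frac12$, a contradiction.
\end{proof}

\section{Fatou components over a small disk}

We shall use the following observation.
\begin{enumerate}
\item[$(*)$] If the $G_n$ are normal on a connected open subset of $\Delta\times\C$, or of a single fiber, then either all points of that set escape or none does.
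\end{enumerate}
Indeed, if one point escapes then so does a neighborhood of it, and every limit function is identically $\infty$.

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Take $E$ and $\rho$ from Lemma \ref{lem:graphs}, and $\delta$ from Lemma \ref{lem:tube}. All points of $E$ escape. By Montel's theorem, the $G_n$ are normal on any open subset of $D_\rho\times\C$, or of one of its fibers, that misses $E$.

Let $w_0$ be in the Fatou set of $g_0$. If $(0,w_0)$ escapes, it lies in $\Fat$. Otherwise $(*)$ shows that $w_0$ is at positive distance from $E_0$. The functions whose graphs form $E$ are uniformly bounded, hence equicontinuous at $0$. So a neighborhood of $(0,w_0)$ in $\C^2$ misses $E$, and again $(0,w_0)\in\Fat$. Thus every Fatou component of $g_0$ bulges.

Now let $(z_0,w_0)\in\Fat$ with $|z_0|<\delta$. We must connect it to $\{z=0\}$ within $\Fat\cap(D_\delta\times\C)$. Suppose first that it escapes, so that $|G_n(z_0,w_0)|>R$ for some $n$. By the maximum principle, the component of $\{w:|G_n(z_0,w)|>R\}$ containing $w_0$ is unbounded. It therefore joins $(z_0,w_0)$, through escaping points, to $D_\delta\times\{|w|>R\}$. This last set is connected, lies in $\Fat$ and meets $\{z=0\}$.

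Suppose next that $(z_0,w_0)$ does not escape. By $(*)$ we have $\ell=\operatorname{dist}(w_0,E_{z_0})>0$. Let $x$ be a point of $\overline{E_{z_0}}$ nearest to $w_0$, and let $S$ be the circle $|w-x|=\ell$, which passes through $w_0$. We claim that $S$ contains a point $y\in\overline{E_{z_0}}$. If not, the $G_n(z_0,\cdot)$ are normal on an annulus around $S$, and by $(*)$ no point of $S$ escapes. Then $|G_n(z_0,\cdot)|<R$ for all $n$ on $S$, and hence also inside $S$. This is impossible, since there are points of $E_{z_0}$ arbitrarily close to $x$.

Lemma \ref{lem:tube} now gives a connected open subset of $D_\delta\times\C$ that contains $(z_0,w_0)$ and meets $\{z=0\}$. It misses $E$, so it lies in $\Fat$.
\end{proof}

We can now put the two parts together.

\medskip

\noindent{\bf Theorem \ref{thm:main}.}
\emph{Suppose that $\lambda$ is Brjuno and that each critical point of $g_0$ belongs to the basin of an attracting or parabolic cycle. Then every Fatou component of $g_0$ bulges, and there is $\delta>0$ such that each component of $\Fat\cap(D_\delta\times\C)$ contains $\{0\}\times U$ for some Fatou component $U$ of $g_0$. None of these components wanders.}

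\begin{proof}
By Lemma \ref{lem:basins}, Proposition \ref{prop:criterion} applies. So every Fatou component of $g_0$ bulges, and each component $\Omega$ of $\Fat\cap(D_\delta\times\C)$ contains a point $(0,w)$. Restricting the iterates to $\{z=0\}$ shows that $w$ lies in a Fatou component $U$ of $g_0$. Since $U$ bulges and is connected, $\{0\}\times U\subset\Omega$.

By Sullivan's theorem there are $n\ne n'$ such that the $n$-th and $n'$-th images of $U$ under $g_0$ coincide. Then $F^n(\Omega)$ and $F^{n'}(\Omega)$ intersect, so they lie in the same component, and $\Omega$ does not wander.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} is complete, but one further citation shows that the Fatou set is even a topological product near the fiber. A \emph{holomorphic motion} of $A\subset\C$ is a map $h\colon D_\rho\times A\to\C$ that is holomorphic in $z$, injective in $w$, and satisfies $h(0,w)=w$. By S\l odkowski's theorem \cite{Slodkowski} it extends to a holomorphic motion of $\C$, and by the $\lambda$-lemma \cite{MSS} the map $H(z,w)=(z,h(z,w))$ is then a homeomorphism of $D_\rho\times\C$. The graphs of Lemma \ref{lem:graphs} define a holomorphic motion of $E_0$, so we obtain such an $H$ with $H(D_\rho\times E_0)=E$.

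The Julia set of $F$ in $D_\rho\times\C$ is $\overline E\setminus E$. Indeed, $E$ and the complement of $\overline E$ lie in $\Fat$. A point of $\overline E\setminus E$ is a limit of points $p_i$ with $G_{n_i}(p_i)=\pm b$ and $n_i\to\infty$. It therefore satisfies $|G_n|\le b$ for all $n$, and by $(*)$ it is not in $\Fat$. In the same way the Julia set of $g_0$ is $\overline{E_0}\setminus E_0$. Hence $U\mapsto H(D_\rho\times U)$ is a bijection from the Fatou components of $g_0$ to the components of $\Fat\cap(D_\rho\times\C)$.
\end{remark}

\end{document}
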